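\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Landau damping without energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}

We give a short proof of nonlinear Landau damping for the Vlasov-Poisson system on $\TT^d\times\RR^d$, near Penrose stable equilibria, for analytic and Gevrey-$\gamma$ data with $\gamma\in(\frac13,1]$. The distribution function is bounded pointwise along characteristics. The density is bounded by one Fourier estimate, which is allowed to lose derivatives, and the Poisson equation makes up for the loss. With other weights, the same proof covers $\gamma=\frac13$.

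\section{Introduction}

We consider a perturbation $f(t,x,v)$ of a homogeneous equilibrium $\mu(v)$ of the Vlasov-Poisson system. It solves
\begin{equation}\label{VP}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v(\mu+f)=0,\qquad E=\nabla\Delta^{-1}\rho,\qquad \rho=\int_{\RR^d}f\,dv,
\end{equation}
on $\TT^d\times\RR^d$, $d\ge1$, with real initial data $f^0$ of zero mass. The torus $\TT^d=(\RR/2\pi\ZZ)^d$ carries its normalized measure. We write $w=(x,v)$, $p=(k,\eta)\in\ZZ^d\times\RR^d$, $\widehat h(p)=\iint e^{-ip\cdot w}h\,dxdv$ and $\jp{y}=(1+|y|^2)^{1/2}$. Two assumptions are made on the equilibrium.

\begin{itemize}
\item It is analytic and has a small velocity moment: $\int\mu\,dv=1$,
\begin{equation}\label{mu}
|\widehat\mu(\eta)|\le C_0e^{-\theta_0|\eta|}\quad\mbox{for some }\theta_0>0,\qquad \jp{v}^{1/4}\mu\in L^1 .
\end{equation}
\item It is stable in the sense of Penrose:
\begin{equation}\label{Penrose}
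\inf_{k\ne0,\ \Re z\ge0}|1+L_k(z)|\ge\kappa_0>0,\qquad L_k(z):=\int_0^\infty e^{-zt}\,t\,\widehat\mu(kt)\,dt .
\end{equation}
\end{itemize}

The decay of the electric field for the linearized problem goes back to Landau \cite{Landau}. Mouhot and Villani \cite{MV} proved it for the nonlinear problem with analytic data, using a Newton scheme. Bedrossian, Masmoudi and Mouhot \cite{BMM} reached all $\gamma>\frac13$ by energy estimates and paraproducts. Grenier, Nguyen and Rodnianski \cite{GNR} shortened that argument considerably. Their proof, as reworked in the notes \cite{B1}, is described in \cite{B2} as the simplest one known. The index $\gamma=\frac13$ was settled by Ionescu, Pausader, Wang and Widmayer \cite{IPWW}. All these proofs after \cite{MV} couple a weighted $L^2$ energy estimate with a top order estimate on the density.

We give a proof that needs neither. Set
$$
\cN(h):=\|\jp{v}^{1/4}h\|_{L^1}+\|e^{\lambda_1|p|^\gamma}\widehat h\|_{L^2(\ZZ^d\times\RR^d)} .
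$$

\begin{theorem}\label{theo}
Let $d\ge1$, $\gamma\in(\frac13,1]$ and $\lambda_1>0$, and assume \eqref{mu}--\eqref{Penrose}. There are $\eps_0,\lambda_0,C>0$ such that, if $\eps:=\cN(f^0)\le\eps_0$, then \eqref{VP} has a global classical solution, and there is a function $f_\infty$ with
$$
\|E(t)\|_{L^\infty}+\|f(t,x+vt,v)-f_\infty(x,v)\|_{L^1\cap L^\infty}\le C\eps\,e^{-\lambda_0\jp{t}^\gamma},\qquad t\ge0 .
$$
The convergence also holds in a Gevrey-$\gamma$ norm, see \eqref{Gevconv}. The solution is unique among classical solutions for which $\|f\|_{L^1}+\|E\|_{W^{1,\infty}}$ is locally bounded in time.
\end{theorem}

This contains \cite[Theorem 1.1]{GNR}. The smallness assumed there, of $e^{\lambda_1\jp{p}^\gamma}\partial_\eta^j\widehat{f^0}$ in $L^2$ for $|j|\le d$, controls $\|\jp{v}^df^0\|_{L^2}$, hence $\cN(f^0)$ by the Cauchy-Schwarz inequality. The equilibria of \cite{GNR} satisfy the first bound in \eqref{mu}, and $\jp{v}^2\mu$ has a bounded Fourier transform. For a distribution function $\mu\ge0$ this forces $\jp{v}^2\mu\in L^1$, as one sees by testing against wide Gaussians. The proof uses neither the sign of $\mu$ nor that of the interaction, so it also covers the gravitational case, with $1-L_k$ in \eqref{Penrose}.

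The proof rests on three observations.

\begin{itemize}
\item \emph{The distribution function can be estimated pointwise.} We sum the Leibniz formula along one characteristic. The resulting bound is integrable in $v$, so it controls the Fourier transform pointwise. No velocity weight has to be propagated, and no trace inequality is needed.

\item \emph{The density estimate may lose derivatives.} We give up a fixed number of derivatives and gain an arbitrary power of $t$. It is then unnecessary to ask which of two interacting frequencies is the larger. The case analysis of the echoes reduces to the elementary Lemma \ref{lem-echo}.

\item \emph{The loss is harmless.} On the modes $|k|\lesssim\jp{t}^3$ it costs only a power of $t$. The modes $|k|\gtrsim\jp{t}^3$ need no damping at all, since the factor $|k|^{-1}$ in the Poisson equation already gives the decay $\jp{t}^{-3}$ that we need.
\end{itemize}

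Several ingredients are borrowed. The Volterra equation for the density, and the idea of paying for echoes with regularity, come from \cite{MV,BMM}. The slowly decreasing radius is that of \cite{BMM,GNR}. The use of the resolvent kernel and of a supremum norm on the Fourier modes of the density follows \cite{GNR}. Our generator function is a pointwise version of those of \cite{GN,GNR}, in the tradition of Cauchy's majorants; see \cite{KV} for Gevrey norms of this kind in fluid mechanics. As in \cite{B2}, we work on a regularized system and then pass to the limit.

Section \ref{sec-spaces} sets up the norms, Section \ref{sec-lin} treats the linear equation, and Section \ref{sec-nl} proves Theorem \ref{theo}, existence included. Section \ref{sec-crit}, which is not needed for the theorem, extends it to $\gamma=\frac13$.

\section{Analytic and Gevrey norms}\label{sec-spaces}

Let $g(t,x,v)=f(t,x+vt,v)$ and $\cE(t,x,v)=E(t,x+vt)$. With $\nabla=\nabla_{x,v}$, the Vlasov equation reads
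\begin{equation}\label{eq-g}
\partial_tg+U\cdot\nabla g=-\cE\cdot\nabla_v\mu,\qquad U:=(-t\cE,\cE),
\end{equation}
and $\rho(t,x)=\int g(t,x-vt,v)\,dv$, that is, $\widehat\rho_k(t)=\widehat g(t,k,kt)$. Note that $|(k,kt)|=|k|\jp{t}$.

Decreasing $\lambda_1$, we may assume $\lambda_1<\theta_0$, so that $\cN(\mu)<\infty$. Constants $c,C>0$ depend only on $d,\gamma,\lambda_1,\mu$. We fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The letters $N$ and $J$ denote dyadic integers $1,2,4,\dots$

\subsection{Weights}

For a small $\lambda_0>0$, chosen in Lemmas \ref{lem-data} and \ref{lem-lin}, set
$$
\lambda(t)=\lambda_0+\lambda_0(1+t)^{\frac13-\gamma},\qquad A_t(r)=e^{\lambda(t)r^\gamma},\qquad
c_n(t)=\Big(\frac{(n+1)^{d+8}(\gamma\lambda(t))^n}{n!}\Big)^{1/\gamma}.
$$
The weight $A_t(r)$ is nonincreasing in $t$, nondecreasing in $r\ge0$, and satisfies
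\begin{equation}\label{A}
A_t(r+r')\le A_t(r)A_t(r'),\qquad e^{\lambda_0r^\gamma}\le A_t(r)\le e^{3\lambda_0r^\gamma}.
\end{equation}

\begin{lemma}\label{lem-weights}
We have $c_0=1$, $-c_n'\ge c\,n\jp{t}^{-2}c_n$, and
\begin{gather}
\binom nj c_n\le c_jc_{n-j}\quad(0\le j\le n),\qquad \binom nj c_n\le C\,i\,c_ic_j\quad(i,j\ge1,\ i+j=n+1),\label{Leibniz}\\
c\jp{r}^{d+6}A_t(r)\le\sum_{n\ge0}c_n(t)r^n\le C\jp{r}^{d+8}A_t(r).\label{sandwich}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $c_n'$ follows from $-\lambda'\ge c\jp{t}^{-2}\lambda$. Since $n+1\le(j+1)(n-j+1)$, we have $c_n\le\binom nj^{-1/\gamma}c_jc_{n-j}$. Likewise, if $i+j=n+1$, then $c_n\le CQ^{-1/\gamma}c_ic_j$ with $Q=\frac{n!}{i!j!}\ge1$, while $\binom nj=iQ$. As $1/\gamma\ge1$, this gives \eqref{Leibniz}.

Let $y=\gamma\lambda(t)r^\gamma$ and $b_n=(n+1)^{d+8}y^n/n!$, so that $c_nr^n=b_n^{1/\gamma}$. Then
$$
\frac12\sum_n\frac{b_n}{(n+1)^2}\le\sup_nb_n\le\Big(\sum_nc_nr^n\Big)^\gamma\le\sum_nb_n .
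$$
For a positive integer $a$, the sum $\sum_n(n+1)^ay^n/n!$ is $e^y$ times a polynomial of degree $a$ with positive coefficients. It is thus comparable to $(1+y)^ae^y$, and \eqref{sandwich} follows.
\end{proof}

\subsection{A pointwise generator function}

Let $|\nabla^nh|$ be the supremum of $|\partial_{e_1}\cdots\partial_{e_n}h|$ over unit vectors $e_1,\dots,e_n\in\RR^{2d}$. For functions $h(x,v)$ and $u(x)$, define
$$
G_t[h](w)=\sum_{n\ge0}c_n(t)|\nabla^nh(w)|,\qquad
\|h\|_t=\int_{\RR^d}\sup_xG_t[h](x,v)\,dv,\qquad
[u]_t=\sup_{x,v}G_t\big[u(x+vt)\big].
$$
The Leibniz formula and \eqref{Leibniz} give $G_t[h_1h_2]\le G_t[h_1]G_t[h_2]$. We have $|p|^n|\widehat h(p)|\le\|\nabla^nh\|_{L^1}$ and $|\nabla^ne^{ip\cdot w}|=|p|^n$. Hence, by \eqref{sandwich},
\begin{equation}\label{Fourier}
|\widehat h(p)|\le\frac{C\|h\|_t}{\jp{p}^{d+6}A_t(|p|)},\qquad
[u]_t\le C\sum_k\jp{k,kt}^{d+8}A_t(|k|\jp{t})\,|\widehat u_k| .
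\end{equation}
Moreover, $\rho(t,x+vt)=\int g(t,x-v't,v+v')\,dv'$ is an integral of translates of $g$. Therefore
\begin{equation}\label{trivial}
[\rho(t)]_t\le\|g(t)\|_t .
\end{equation}

The next lemma only translates the assumptions on $f^0$ and $\mu$ into these norms.

\begin{lemma}\label{lem-data}
If $\lambda_0$ is small enough, the function
$$
h^*(v):=\sup_{x\in\TT^d,\ |v'-v|\le1}\big(G_0[h]+G_0[\nabla h]\big)(x,v')
$$
satisfies $\|h^*\|_{L^1\cap L^\infty}\le C\cN(h)$.
\end{lemma}

\begin{proof}
Let $\cN(h)=1$. Let $\Phi_N$ be the function on $\RR^{2d}$ with Fourier transform $\chi(|p|/N)$. Write $h=\sum h_N$, with $h_1=\Phi_1*h$ and $h_N=(\Phi_N-\Phi_{N/2})*h$ for $N\ge2$. Then $\|h_N\|_{L^2}\le Ce^{-cN^\gamma}$ and $\|\jp{v}^{1/4}h_N\|_{L^1}\le C$. Splitting at $|v|=R$ and optimizing in $R$, we get
$$
\|h_N\|_{L^1}\le C\inf_{R\ge1}\big(R^{d/2}e^{-cN^\gamma}+R^{-1/4}\big)\le Ce^{-c'N^\gamma}.
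$$
Now $h_N=\Phi_{2N}*h_N$ and $|\nabla^n\Phi_{2N}|\le C^{n+1}N^{n+2d}\jp{x}^{-d-1}\jp{v}^{-d-1}$. Hence the function $v\mapsto\sup_{x,|v'-v|\le1}|\nabla^nh(x,v')|$ is bounded in $L^1\cap L^\infty$ by
$$
C^{n+1}\sum_NN^{n+2d}e^{-c'N^\gamma}\le C_*^{n+1}\,n!^{1/\gamma},
$$
where we used $y^n\le n!\,e^y$. The constant $C_*$ does not depend on $\lambda_0$. Thus $\sum_nc_n(0)C_*^{n+2}(n+1)!^{1/\gamma}$ converges when $\lambda_0$ is small.
\end{proof}

\section{Linear Landau damping}\label{sec-lin}

\subsection{The truncated system and its density}

Until Section \ref{sec-limit}, we replace the Poisson equation by
\begin{equation}\label{trunc}
\widehat E_k=-\chi_k\frac{ik}{|k|^2}\widehat\rho_k\quad(k\ne0),\qquad\widehat E_0=0,\qquad\chi_k:=\chi(|k|/J),
\end{equation}
with $J$ large. No constant will depend on $J$.

The truncated system has a global solution, for the usual reason \cite{Dob}. If $X(t,x,v)$ is the position along the characteristics, then $\widehat\rho_k(t)=\iint(\mu+f^0)e^{-ik\cdot X(t)}dxdv$ for $k\ne0$. This is a bounded Lipschitz function of $X(t)$ for the supremum norm. Only finitely many modes enter $E$, so the Picard iteration for $\ddot X=E(t,X)$ converges on every time interval. The field is a trigonometric polynomial with continuous coefficients, and $g$ is smooth in $w$ and $C^1$ in $t$.

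Take the Fourier transform of \eqref{eq-g}, integrate in time, and evaluate at $\eta=kt$. For $k\ne0$ this gives
\begin{equation}\label{Volterra}
\widehat\rho_k(t)+\int_0^tK_k(t-s)\widehat\rho_k(s)\,ds=\widehat S_k(t),\qquad K_k(t):=\chi_k\,t\,\widehat\mu(kt),
\end{equation}
where
\begin{equation}\label{S}
\widehat S_k(t)=\widehat{f^0}(k,kt)-\sum_{l\ne0}\chi_l\frac{k\cdot l}{|l|^2}\int_0^t(t-s)\,\widehat\rho_l(s)\,\widehat g(s,k-l,kt-ls)\,ds .
\end{equation}

\subsection{Resolvent estimate}

Fix $M=7d+35$; any larger number would do. Given $T\ge0$, set
$$
F[\rho]=\sup_{0\le t\le T}\ \sup_{0<|k|\le2J}\ \jp{t}^MA_t(|k|\jp{t})\,|\widehat\rho_k(t)| .
$$
This involves finitely many continuous functions of time, so it is finite.

\begin{lemma}\label{lem-lin}
If $\lambda_0$ is small and $J$ is large, then \eqref{Volterra} implies $F[\rho]\le CF[S]$, uniformly in $T$.
\end{lemma}

\begin{proof}
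By \eqref{mu}, $|L_k|\le C|k|^{-2}$ and $|L_k'|\le C|k|^{-3}$ on $\{\Re z\ge-\theta_0|k|/2\}$. For $0<\theta\le\theta_0/4$, the Penrose condition therefore gives
$$
|1+\chi_kL_k(z)|\ge\kappa_0-C\theta-CJ^{-2}\ge\kappa_0/2\qquad\mbox{for }\Re z\ge-2\theta|k|,
$$
once $\theta$ is fixed small and $J$ is large. In this half plane $\chi_kL_k/(1+\chi_kL_k)$ is holomorphic. By Plancherel's theorem, its $L^2$ norms on vertical lines are at most $C\|e^{2\theta|k|t}K_k\|_{L^2}\le C$.

We use the Paley-Wiener theorem \cite[Theorem 19.2]{Rudin}: a holomorphic function on $\{\Re z>a\}$, whose $L^2$ norms on vertical lines are at most $B$, is the Laplace transform of a function $R$ with $\|e^{-at}R\|_{L^2(\RR_+)}\le B$. It provides $R_k$ with $R_k+R_k*K_k=K_k$ and, by the Cauchy-Schwarz inequality,
$$
\int_0^\infty e^{\theta|k|t}|R_k(t)|\,dt\le C .
$$
Convolving \eqref{Volterra} with $R_k$, we find $\widehat\rho_k=\widehat S_k-R_k*\widehat S_k$. Finally, $\jp{t}\le\jp{s}+(t-s)$ for $s\le t$. So if $\lambda_0\le\theta/4$, then \eqref{A} gives
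$$
\jp{t}^MA_t(|k|\jp{t})\le Ce^{\theta|k|(t-s)}\jp{s}^MA_s(|k|\jp{s}),
$$
and the lemma follows.
\end{proof}

\section{Nonlinear Landau damping}\label{sec-nl}

There is one bootstrap assumption, and it concerns the field:
\begin{equation}\label{boot}
[E(t)]_t\le\delta\jp{t}^{-3}\qquad\mbox{for }0\le t\le T .
\end{equation}
Here $\eps\le\delta\le\delta_0$, where $\delta_0\le1$ is a small constant.

\subsection{Bounds on $g$}

\begin{proposition}\label{prop-g}
If $\delta_0$ is small enough, \eqref{boot} implies, for $t\le T$,
\begin{equation}\label{bd-g}
G_t[g(t)](x,v)\le(f^0)^*(v)+\delta\mu^*(v),\qquad\mbox{hence}\qquad\|g(t)\|_t\le C\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $w(s)$ be the integral curve of $U$ with $w(t)=(x,v)$. For $0\le s\le t$ its velocity component stays within distance $\int_0^\infty\delta\jp{s}^{-3}ds\le1$ of $v$. Set $y_n(s)=|\nabla^ng(s,w(s))|$, a Lipschitz function of $s$. Differentiate \eqref{eq-g} $n$ times. The term in which no derivative falls on $U$ is part of the derivative along the curve. Since $|\nabla^jU|=\jp{s}|\nabla^j\cE|$, we get almost everywhere
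$$
y_n'\le\jp{s}\sum_{j=1}^n\binom nj|\nabla^j\cE|\,y_{n-j+1}+|\nabla^n(\cE\cdot\nabla_v\mu)| .
$$
Multiply by $c_n(s)$ and sum over $n\le n_0$. Lemma \ref{lem-weights} yields
$$
\frac{d}{ds}\sum_{n\le n_0}c_ny_n\le\Big(C\jp{s}[E(s)]_s-c\jp{s}^{-2}\Big)\sum_{n\le n_0}n\,c_ny_n+[E(s)]_s\,\mu^*(v).
$$
By \eqref{boot}, the parenthesis is negative if $\delta_0$ is small. Integrate over $[0,t]$ and let $n_0\to\infty$. This proves the first bound, and Lemma \ref{lem-data} gives the second.
\end{proof}

\subsection{Bounds on $\rho$}

Between times $s$ and $t$, the weight at frequency $(k,kt)$ decreases by a factor $e^{-D}$, where
$$
D:=\log A_s(|k|\jp{t})-\log A_t(|k|\jp{t})\ge0 .
$$
The following lemma is all that we need to know about echoes.

\begin{lemma}\label{lem-echo}
For $0\le s\le t$ and $k,l\in\ZZ^d\setminus\{0\}$,
\begin{equation}\label{echo}
\jp{t}\le2\jp{s}+CD^3,\qquad|k|(t-s)\le\jp{kt-ls}+C|k|^2D^3 .
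\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda(s)-\lambda(t)\ge c(t-s)\jp{t}^{-\frac23-\gamma}$ and $|k|^\gamma\ge|k|^{1/3}$. Hence
$$
D^3\ge c\,|k|\,(t-s)^3\jp{t}^{-2}.
$$
If $\jp{t}>2\jp{s}$, then $t-s\ge\jp{t}/2$, so $D^3\ge c\jp{t}$. This is the first inequality.

For the second, suppose that $\tau:=|k|(t-s)>\jp{kt-ls}$. Then $l\ne k$, so
$$
s\le|k-l|s=|(kt-ls)-k(t-s)|\le2\tau .
$$
Thus $\jp{t}\le1+s+(t-s)\le4\tau$, and $D^3\ge c\,\tau^3|k|^{-2}\jp{t}^{-2}\ge c\,\tau|k|^{-2}/16$.
\end{proof}

\begin{proposition}\label{prop-rho}
If $\delta_0$ is small enough, \eqref{boot} implies $F[\rho]\le C\eps$.
\end{proposition}

\begin{proof}
Since $e^{-D}$ absorbs any power of $D$, Lemma \ref{lem-echo} gives
\begin{equation}\label{echo2}
\frac{\jp{t}^M}{\jp{s}^M}\,e^{-D}\le C,\qquad|k|(t-s)\frac{\jp{t}^M}{\jp{s}^M}\,e^{-D}\le C|k|^2\jp{kt-ls}.
\end{equation}
Multiply \eqref{S} by $\jp{t}^MA_t(|k|\jp{t})$. The first term is at most $C\|f^0\|_0\le C\eps$, by \eqref{Fourier} and the first bound in \eqref{echo2} with $s=0$. In the integral, $(k,kt)=(l,ls)+(k-l,kt-ls)$, so that \eqref{A} gives
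$$
A_t(|k|\jp{t})\le e^{-D}A_s(|l|\jp{s})\,A_s\big(|(k-l,kt-ls)|\big).
$$
We bound $\widehat\rho_l$ by the definition of $F[\rho]$, and $\widehat g$ by \eqref{Fourier} and \eqref{bd-g}. With \eqref{echo2}, we obtain
$$
\jp{t}^MA_t(|k|\jp{t})|\widehat S_k(t)|\le C\eps+C\delta F[\rho]\sum_{l\ne0}\int_0^t\frac{|k|^2}{|l|}\frac{\jp{kt-ls}}{\jp{k-l,kt-ls}^{d+6}}\,ds .
$$
As $|k|\le2|l|\jp{k-l}$, the last sum is at most
$$
4\sum_{l\ne0}\frac1{\jp{k-l}^{d+1}}\int_\RR\frac{|l|\,ds}{\jp{kt-ls}^2}\le4\pi\sum_{m\in\ZZ^d}\frac1{\jp{m}^{d+1}}\le C .
$$
By Lemma \ref{lem-lin}, $F[\rho]\le C\eps+C\delta F[\rho]$. Since $F[\rho]$ is finite, the last term can be absorbed.
\end{proof}

\subsection{Bounds on the electric field}

We now improve \eqref{boot}. Let $\psi(\xi)=-i\big(\chi(|\xi|)-\chi(2|\xi|)\big)\xi/|\xi|^2$, which belongs to $C_c^\infty(\RR^d)$. Then \eqref{trunc} reads
$$
E=\sum_{N\le J}E_N,\qquad(\widehat{E_N})_k=N^{-1}\psi(k/N)\,\widehat\rho_k .
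$$
Thus $E_N$ is the convolution of $\rho$ with a kernel whose $L^1$ norm is at most $C/N$. The norm $[\,\cdot\,]_t$ is translation invariant, so \eqref{trivial} and \eqref{bd-g} give
\begin{equation}\label{high}
[E_N(t)]_t\le CN^{-1}\|g(t)\|_t\le C\delta N^{-1}.
\end{equation}
On the other hand, $E_N$ has at most $CN^d$ modes, all with $0<|k|\le2N$. So \eqref{Fourier} and Proposition \ref{prop-rho} give
\begin{equation}\label{low}
[E_N(t)]_t\le C\eps N^{2d+8}\jp{t}^{d+8-M}.
\end{equation}
Let $\Lambda\ge1$. Use \eqref{high} for $N>\Lambda\jp{t}^3$ and \eqref{low} for $N\le\Lambda\jp{t}^3$. Since $M=3(2d+8)+(d+8)+3$, we find
$$
\jp{t}^3[E(t)]_t\le C_1\Lambda^{-1}\delta+C_1\Lambda^{2d+8}\eps,\qquad0\le t\le T,
$$
with $C_1\ge1$ independent of $\Lambda,\delta,\eps,T,J$. The first inequality in \eqref{high} also shows that $[E(0)]_0\le C_1\eps$, after increasing $C_1$.

Choose $\Lambda=4C_1$ and $\delta=4C_1\Lambda^{2d+8}\eps$, and take $\eps_0$ so small that $\delta\le\delta_0$. Then \eqref{boot} implies the same bound with $\delta/2$, and this bound holds at $t=0$. The function $t\mapsto[E(t)]_t$ is continuous, because $E$ has finitely many modes. Hence \eqref{boot} and Propositions \ref{prop-g} and \ref{prop-rho} hold for all $T$, uniformly in $J$, with $\delta=C\eps$.

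\subsection{End of the proof}\label{sec-limit}

\emph{Existence.} Let $g^J$ be the solution of the truncated system. By \eqref{bd-g}, $G_t[g^J]\le H(v)$ with $H$ independent of $J$ and $\|H\|_{L^1\cap L^\infty}\le C\eps$. By \eqref{eq-g} and \eqref{boot}, each $\partial_t\nabla^ng^J$ is uniformly bounded as well. So a subsequence converges locally uniformly, with all its $w$-derivatives, to a function $g$ that satisfies \eqref{bd-g}. By dominated convergence, $\widehat\rho^J_k(t)\to\widehat\rho_k(t)=\widehat g(t,k,kt)$. Proposition \ref{prop-rho} then gives
\begin{equation}\label{decay}
|\widehat\rho_k(t)|\le C\eps\jp{t}^{-M}e^{-\lambda_0|k|^\gamma\jp{t}^\gamma},\qquad k\ne0,
\end{equation}
and shows that $E^J\to E=\nabla\Delta^{-1}\rho$ pointwise and boundedly. The field $E$ is continuous. Passing to the limit in the time integral of \eqref{eq-g}, we obtain a classical solution of \eqref{VP}.

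\emph{Damping.} Summing \eqref{decay}, we get $\|E(t)\|_{L^\infty}\le C\eps\jp{t}^{-M}e^{-\lambda_0\jp{t}^\gamma}$. By \eqref{eq-g},
$$
|\partial_tg|\le C\jp{t}\|E(t)\|_{L^\infty}\big(H(v)+\mu^*(v)\big).
$$
Hence $g(t)$ converges in $L^1\cap L^\infty$ to a limit $f_\infty$, at the stated rate. Also, $|\widehat g(t,p)|$ and $|\widehat f_\infty(p)|$ are at most $C\eps e^{-\lambda_0|p|^\gamma}$, by \eqref{Fourier}. The geometric mean of the two bounds is
\begin{equation}\label{Gevconv}
|\widehat g(t,p)-\widehat f_\infty(p)|\le C\eps\,e^{-\frac12\lambda_0(\jp{t}^\gamma+|p|^\gamma)} .
\end{equation}

\emph{Uniqueness.} Let $(\tilde f,\tilde E)$ be another solution, and $h=\tilde f-f$. Then
$$
(\partial_t+v\cdot\nabla_x+\tilde E\cdot\nabla_v)h=(E-\tilde E)\cdot\nabla_v(\mu+f).
$$
The flow on the left preserves measure. Moreover, $\|E-\tilde E\|_{L^1}\le C\|h\|_{L^1}$ and $\sup_x\int|\nabla_v(\mu+f)|\,dv\le C\jp{t}$. So $\|h(t)\|_{L^1}\le C\int_0^t\jp{s}\|h(s)\|_{L^1}ds$, and $h=0$. Theorem \ref{theo} is proved. \qed

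\section{The critical index}\label{sec-crit}

The following result is due to \cite{IPWW}, where more velocity moments are required but Gevrey equilibria are allowed. We take from that paper the idea of spending regularity at frequency $r$ around the time $r^{2/3}$.

\begin{proposition}
Theorem \ref{theo} also holds for $\gamma=\frac13$.
\end{proposition}

\begin{proof}
Define $c_n$ and $A_t$ as before, with $\lambda(t)=\lambda_0+\lambda_0(1+t)^{-1/6}$. Then replace them by $c_nm_n$ and $\tilde A_t$, where
$$
m_n(t)=\max_{0\le a\le1/4}(1+a)^{3n}e^{-a^2\sqrt{1+t}},\qquad
\tilde A_t(r)=\max_{0\le a\le1/4}A_t(r)^{1+a}e^{-a^2\sqrt{1+t}} .
$$
The weights entered the proof only through their monotonicity, \eqref{A}, and Lemmas \ref{lem-weights}, \ref{lem-data} and \ref{lem-echo}. We check these in turn.

Monotonicity is clear, and $A_t\le\tilde A_t\le A_t^{5/4}$. The function $\varphi(y)=\max_a(ay-a^2\sqrt{1+t})$ satisfies $\varphi(by)\le b^2\varphi(y)$ for $b\ge1$. So $r^{-1}\log\tilde A_t(r)$ is nonincreasing in $r$, which gives \eqref{A}.

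The functions $m_n$ are Lipschitz and nonincreasing in $t$, and $1=m_0\le m_n\le m_{n+1}\le2m_n$. So Lemma \ref{lem-data} persists, and so does the bound on $c_n'$, almost everywhere. As $1/\gamma=3$, the proof of \eqref{Leibniz} leaves spare factors $\binom nj^{-2}$ and $Q^{-2}$. They absorb the new weights, because
$$
\frac{m_n}{m_jm_{n-j}}\le2^{\min(j,n-j)}\le\binom nj,\qquad
\frac{m_n}{m_im_j}\le2^{\min(i,j)-1}\le Q^2\quad(i+j=n+1).
$$
Here we used that $Q=\prod_{q=2}^{\min(i,j)}(\max(i,j)+q-1)/q$, in which every factor is at least $3/2$.

The lower bound in \eqref{sandwich} follows from the old one, applied with the radius $(1+a)\lambda$. The same computation gives $(n+1)^2c_n(1+a)^{3n}r^n\le C\jp{r}^{d+9}A_t(r)^{1+a}$. So the upper bound holds with $d+9$ in place of $d+8$, and we take $M=7d+39$ accordingly.

Finally, let $\tau=|k|(t-s)$ and $u=\jp{t}/|k|^2$. The maximum that defines $\tilde A_t(|k|\jp{t})$ is attained at some $a\ge c\min(1,u^{-1/6})$. Using the same $a$ at time $s$, we get
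\begin{align*}
D&\ge(\lambda(s)-\lambda(t))\jp{t}^{1/3}+a^2\big(\sqrt{1+t}-\sqrt{1+s}\big)\\
&\ge c\,\frac{t-s}{\jp{t}^{5/6}}+c\,\frac{\tau}{\jp{t}}\min(u^{1/2},u^{1/6}).
\end{align*}
If $t-s\ge\jp{t}/2$, then $\jp{t}\le CD^6$. If $\jp{t}\le4\tau$, then $\tau/|k|^2=u\tau/\jp{t}\le C(D^2+D^6)$. These are the two situations met in the proof of Lemma \ref{lem-echo}. So \eqref{echo} holds with $1+D^6$ in place of $D^3$, which still implies \eqref{echo2}.
\end{proof}

\end{document}
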